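# Eleven dimensional supergravity from a covariant action in (10,2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an action in signature (10,2) which is invariant off shell under the local F-algebra $osp(1|32)$, is linear in its curvatures and contains no preferred direction. We prove that it has the complete Cremmer–Julia–Scherk supergravity as a consistent truncation. No direction is compactified: the parameter of the group contraction is identified with the second time. The twelve dimensional field equations then become exactly the eleven dimensional Einstein, three-form and gravitino equations, including all four-fermion terms, with no cosmological constant and no higher curvature corrections. The F-algebra is realised non-linearly, and the eleven dimensional local supersymmetry appears as a symmetry of the reduced equations.

## 1 Introduction

A real Weyl spinor in signature (10,2) has 32 components, as does the supercharge of eleven dimensional supergravity [1]. This has long suggested that the latter descends from a theory with two times. Hewson [2] proposed to find that theory by gauging the F-algebra, and to recover Lorentzian physics by contraction instead of compactification. Having no vielbein, he used an action quadratic in the curvatures. Its contraction gave a single scalar relation, $R+\Lambda=-R^2/\Lambda$, with the matter terms indicated only qualitatively.

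Other constructions achieve different parts of this aim. Castellani [3] found a covariant action with local F-algebra invariance, of sixth order in the curvatures, but left its reduction open. Nishino's supergravities [4] use null directions and modified Lorentz generators. Khviengia, Khviengia, Lü and Pope [5] obtained the bosonic sector of eleven dimensional supergravity as a consistent truncation of a bosonic theory in twelve dimensions. The proposal [6] requires a compact direction. There are also attempts to extract supergravity from eleven dimensional actions of Chern–Simons type [7].

Here we give a covariant (10,2) action from which every field equation of eleven dimensional supergravity follows exactly, to all orders in the gravitino. We know of no earlier twelve dimensional action without a preferred direction for which this has been shown.

We borrow two ideas. The F-algebra invariance is implemented by the standard method of non-linear realisations [8]. The reduction is a warped truncation of the kind introduced by Lü and Pope [9] in lower dimensions, in which field strengths descend from massive forms. Duff, Liu and Sabra [10] extended the five dimensional case to lowest order in the fermions, and found that the transverse gravitino equation is the gamma trace of the tangential one. Those papers start from a known gauged supergravity, and none is available in twelve dimensions. Our contribution is the parent Lagrangian (11), with its fermionic couplings, and the proof that it reduces exactly.

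## 2 The algebra in eleven and twelve dimensions

Indices $p,q,\dots=1,\dots,11$ have signature (10,1), with a mostly plus metric. Indices $a,b,\dots$ also take the value $0$, with $\eta_{00}=-1$. Let $\gamma_p$ be real $32\times32$ gamma matrices and let $\bar\psi=\psi^T\mathcal C$. The matrix $\mathcal C\gamma_{p_1\dots p_k}$ is symmetric for $k=1,2$ mod 4 and antisymmetric otherwise. Spinor components anticommute with each other and commute with differentials.

A twelve dimensional Majorana spinor is a pair $(\psi,\chi)$, with conjugate $(\bar\psi,\bar\chi)$. We take

$$
\Gamma_p=\begin{pmatrix}\gamma_p&0\\0&-\gamma_p\end{pmatrix},\quad
\Gamma_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\Gamma_*=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\rho=\Gamma_0\Gamma_*=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\tag{1}
$$

where $\Gamma_*$ is the chirality matrix. We call a spinor $(\psi,0)$ *upper*. Upper spinors are fixed by $\rho$ and annihilated by $\Gamma_0+\Gamma_*$. A bilinear in two upper spinors vanishes if it contains an odd number of the off-diagonal matrices $\Gamma_0,\Gamma_*$.

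Let $S_\pm$ be the eigenspaces of $\Gamma_*$. The F-algebra [2,11] is

$$
osp(1|32)=so(10,2)\oplus\Lambda^6_+\oplus S_+ ,
$$

with generators $J_{ab}$, a self-dual $Z_{a_1\dots a_6}$, and $Q$. Its even part is $sp(S_+)$, spanned by the restrictions of $\Gamma_{ab}$ and $\Gamma_{a_1\dots a_6}$ to $S_+$.

### 2.1 Contraction and the second time

In the contraction of [2] the momenta are $\lambda J_{0p}$ and the supercharges are $\lambda^{1/2}Q$, with $\lambda\to0$. The corresponding gauge fields are therefore $\lambda e^p$ and $\lambda^{1/2}\psi$, where $e^p$ and $\psi$ are the eleven dimensional vielbein and gravitino.

We keep these two scalings but take no limit. Instead we put

$$\lambda=\exp\tau ,$$

where $\tau$ is the second time. The remaining scalings are dictated by the scaling symmetry of the eleven dimensional equations [12]. Under it $e$, $\psi$, the four-form field strength and its seven-form dual have weights $1,\frac12,3,6$, and the Lagrangian has weight 9.

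## 3 Geometry of the gauge theory

No finite dimensional linear multiplet of the F-algebra contains a vielbein. Every such representation of $sp(S_+)$ lies in a sum of tensor powers of $S_+$. The element $\Gamma_*$ of the spin group acts on these as $+1$, whereas it acts on vectors as $-1$. We therefore realise the algebra non-linearly.

### 3.1 Fields and transformations

Let $\mathcal A$ be an F-algebra connection and let $u(x)\in OSp(1|32)$ be a compensator. In place of the independent metric of [2] we introduce a vielbein $E^a$, an $S_-$ valued one-form $\Psi_-$ and a four-form $B$. A gauge transformation $h(x)$, and in particular a local supersymmetry, acts by

$$
\mathcal A\to h\mathcal Ah^{-1}-dh\,h^{-1},\qquad u\to hu ,
\tag{2}
$$

and leaves the other fields fixed. Local Lorentz transformations act on $u$ from the right, and on $E^a$ and $\Psi_-$ in the usual way. In the gauge $u=1$ they become the transformations generated by $J_{ab}$.

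We decompose the dressed connection as

$$
u^{-1}\mathcal Au+u^{-1}du=\Omega+K+X,\qquad X=C+\Psi_+ .
\tag{3}
$$

Here $\Omega$ is the torsion free spin connection of $E$ and $K$ is a contorsion. The one-forms $C$ and $\Psi_+$ are the components along $Z$ and $Q$. All of these are inert under (2), and $K$, $C$ and $\Psi_+$ are Lorentz covariant. We define a Majorana gravitino and a seven-form by

$$
\Psi=\Psi_++\Psi_-,\qquad H=C_{a_1\dots a_6}\wedge E^{a_1}\wedge\dots\wedge E^{a_6}.
$$

The $12\times462$ components of $C$ form two inequivalent irreducible representations, of dimensions 792 and 4752. The map $C\mapsto H$ is non-zero and equivariant, so it identifies the first of these with the space of all seven-forms. We call the second part $C_\perp$. The invariant form $|C_\perp|^2$ is non-degenerate, since the two summands are orthogonal.

### 3.2 Curvatures

Let $\nabla$ be the covariant derivative of $\Omega$. The curvature of (3) is

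$$
\mathcal F=R(\Omega)+\nabla X+\nabla K+\tfrac12[K,K]+[K,X]+\tfrac12[X,X].
\tag{4}
$$

We denote its components along $J$, $Z$ and $Q$ by $\mathcal F^{ab}$, $\mathcal F_{a_1\dots a_6}$ and $\Phi=\frac12\Phi_{ab}E^a\wedge E^b$.

A contorsion changes the Ricci scalar by a divergence plus $W(K,K)$, where

$$
W(K,K')=-K_a{}^{a}{}_{c}\,K'_b{}^{bc}-K_{bac}K'^{acb}
$$

and the first index of $K$ is the form index. This is the symmetric bilinear form of the Palatini formalism. It is non-degenerate in every dimension above two.

## 4 Lagrangians and local supersymmetry

### 4.1 The eleven dimensional action

We first put the Cremmer–Julia–Scherk Lagrangian into a convenient form. Let $\omega$ be the torsion free connection of $e^p$, with covariant derivative $D$, and let $F=dA$. The Hodge star is defined by $x\wedge *y=\langle x,y\rangle*1$, so that $**=-1$. With $\mathbf e=e^p\gamma_p$ we set

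$$
\pi_k=\bar\psi\wedge\mathbf e^k\wedge\psi,\qquad t_{pq|r}=\bar\psi_p\gamma_r\psi_q,\qquad t_p=t_{pq|}{}^q .
$$

In the conventions of [13, ch. 10], with $A$ rescaled by $\sqrt2$ and a suitable orientation, the Lagrangian of [1] is

$$
\begin{aligned}
L_{11}={}&\Big[R(\omega+k+z)-\bar\psi_p\gamma^{pqr}D_q(\omega+k+\tfrac12z)\psi_r-\tfrac1{48}F_{pqrs}F^{pqrs}\\
&-\tfrac1{192}\big(\bar\psi_m\gamma^{pqrsmn}\psi_n+12\bar\psi^p\gamma^{qr}\psi^s\big)(F+\hat F)_{pqrs}\Big]*1-\tfrac16A\wedge F\wedge F .
\end{aligned}
\tag{5}
$$

All indices here are eleven dimensional, and

$$
\hat F=F-\mu,\quad \mu=-\tfrac18\pi_2,\quad
k_{pqr}=-\tfrac14(t_{pq|r}-t_{qr|p}+t_{rp|q}),\quad
z_{pqr}=\tfrac18\bar\psi_m\gamma^{mn}{}_{pqr}\psi_n .
$$

The contorsion $k+z$ solves the Palatini equation of the Einstein and Rarita–Schwinger terms. Equivalently, the Rarita–Schwinger term couples to an arbitrary contorsion $K$ through $-2W(k+z,K)$. The contorsion terms in (5) therefore add up to

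$$
-W(k,k+z)=-\tfrac1{16}I-\tfrac1{32}\,t_{pq|r}\,\bar\psi_m\gamma^{mnpqr}\psi_n ,
\tag{6}
$$

where

$$
I=t_{pq|r}t^{pq|r}+2t_{pq|r}t^{pr|q}-4t_pt^p .
\tag{7}
$$

Gamma matrices of ranks five and six are dual. Hence the last term of (6), multiplied by $*1$, equals $\kappa\,\pi_1\wedge\pi_6$ for a constant $\kappa$. For the same reason there is a seven-form $\nu=\kappa'\pi_5$ such that

$$F\wedge\nu=-\tfrac1{96}F_{pqrs}\,\bar\psi_m\gamma^{pqrsmn}\psi_n*1$$

for every $F$. The constants have magnitudes $|\kappa|=1/(32\cdot6!)$ and $|\kappa'|=1/(4\cdot5!)$. Their signs depend on conventions, and our argument holds for any values. Up to an exact form we now have

$$
\begin{aligned}
L_{11}={}&\big(R-\bar\psi_p\gamma^{pqr}D_q\psi_r-\tfrac1{16}I\big)*1-\tfrac12\hat F\wedge*\hat F+F\wedge\nu\\
&-\tfrac16A\wedge F\wedge F-\tfrac12\mu\wedge\nu+\kappa\,\pi_1\wedge\pi_6 .
\end{aligned}
\tag{8}
$$

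The Bianchi identity and the equation of $A$ are

$$
dF=0,\qquad dG+\tfrac12F\wedge F=0,\qquad \hat G\equiv G+\nu=*\hat F .
\tag{9}
$$

### 4.2 The twelve dimensional action

Let $\star$ be the twelve dimensional Hodge star and let $\mathbf E=E^a\Gamma_a$. For $k=1,2,5,6$ define

$$
\Pi_k=\bar\Psi\wedge\mathbf E^k\wedge\Psi,\qquad \Pi'_k=\bar\Psi\wedge\Gamma_*\mathbf E^{k+1}\wedge\Psi .
$$

By (1), both are symmetric bilinears in the one-form $\Psi$. We put

$$
M=-\tfrac18\Pi_2,\quad M'=-\tfrac18\Pi_2',\quad N=\kappa'\Pi_5,\quad N'=\kappa'\Pi_5',\quad \hat B=B-M,\quad \hat H=H+N .
$$

We also need the derivative $\mathcal D=\nabla-\frac12\mathbf E\Gamma_*$ and the tensors

$$
T_{ab|c}=\bar\Psi_a\Gamma_c\Psi_b,\quad T_a=T_{ab|}{}^b,\qquad
S_{ab|cd}=\bar\Psi_a\Gamma_{cd}\Gamma_*\Psi_b,\quad S_{ac}=S_{ab|c}{}^b .
$$

The counterpart of (7) is

$$
\mathcal I=T_{ab|c}T^{ab|c}+2T_{ab|c}T^{ac|b}-4T_aT^a+\tfrac19\big(S_{ab|cd}S^{cd|ab}-4S_{ac}S^{ca}\big).
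\tag{10}
$$

In units of the curvature radius of the vacuum, our Lagrangian is

$$
\boxed{\begin{aligned}
L_{12}={}&\big(R-110-\bar\Psi_a\Gamma^{abc}\mathcal D_b\Psi_c-\tfrac1{16}\mathcal I\big)\star1-\tfrac13\hat B\wedge\star\hat B-\tfrac16\hat H\wedge\star\hat H\\
&+\tfrac19\big(H\wedge dB+\tfrac16B\wedge B\wedge B+B\wedge N'-\hat H\wedge M'\big)\\
&-\tfrac1{18}\big(M'\wedge N+N'\wedge M\big)+\tfrac\kappa9\big(\Pi_1'\wedge\Pi_6+\Pi_6'\wedge\Pi_1\big).
\end{aligned}}
\tag{11}
$$

It is polynomial in $\Psi$, $B$ and $H$, and it is invariant under diffeomorphisms and local $Spin(10,2)$. Since $\Gamma^{abc}\Gamma_b=-10\Gamma^{ac}$, its Rarita–Schwinger term is

$$
-\bar\Psi_a\Gamma^{abc}\nabla_b\Psi_c-5\bar\Psi_a\Gamma^{ab}\Gamma_*\Psi_b .
\tag{12}
$$

Under a variation of $\Psi$ this changes by $-2\,\delta\bar\Psi_a\Gamma^{abc}\mathcal D_b\Psi_c$, up to a divergence.

### 4.3 The action in terms of the F-algebra curvatures

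Define a linear function of the curvature by

$$
\ell(\mathcal F)=\big(\mathcal F^{ab}{}_{ab}-\bar\Psi_{-a}\Gamma^{abc}\Phi_{bc}\big)\star1+\tfrac19B\wedge\mathcal F_{a_1\dots a_6}\wedge E^{a_1}\wedge\dots\wedge E^{a_6}.
$$

The kinetic term in (12) pairs $\Psi_+$ with $\Psi_-$, and $H\wedge dB$ differs from $B\wedge dH$ by an exact form. Thus the three derivative terms of (11) equal $\ell(R(\Omega)+\nabla X)$ up to an exact form. Each comes from one of the three curvatures of the F-algebra. Let $L_{\rm alg}$ be the sum of all the other terms of (11).

Because $W$ is non-degenerate, there is a unique tensor $K_\circ$, bilinear in the fields, such that $\ell([K,X])=2W(K,K_\circ)\star1$ for all $K$. The gauge theory is defined by

$$
L=\ell(\mathcal F)+L_{\rm alg}-\ell\big(\tfrac12[X,X]\big)+\big(W(K_\circ,K_\circ)+|C_\perp|^2\big)\star1 .
\tag{13}
$$

This is linear in $\mathcal F$. Every ingredient is inert under (2), so $L$ is invariant off shell under the whole local F-algebra.

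Substituting (4), and noting that $\ell(\nabla K)$ is exact, we find

$$
L=L_{12}+\big(W(K+K_\circ,K+K_\circ)+|C_\perp|^2\big)\star1+\text{exact}.
$$

In the gauge $u=1$ we may take $E$, $\Psi$, $B$, $H$, $C_\perp$ and $K+K_\circ$ as the independent variables. The last two vanish by their own equations. The equation of $u$ follows from the others by gauge invariance. The field equations of (13) are therefore equivalent to those of (11).

## 5 Reduction along the second time

Let $e^p$, $\psi$, $F$ and $G$ be a vielbein, a gravitino, a four-form and a seven-form on an eleven dimensional manifold. We assume no relation between them. With $\lambda=\exp\tau$, put

$$
E^0=d\tau,\qquad E^p=\lambda e^p,\qquad \Psi=\lambda^{1/2}(\psi,0),\qquad B=\lambda^3F,\qquad H=\lambda^6G ,
\tag{14}
$$

and choose the orientation $\star1=\lambda^{11}d\tau\wedge*1$.

**Main result.** *The fields (14) satisfy all the field equations of (11) if and only if $F$ and $G$ satisfy (9) and $(e,\psi,A)$, with $F=dA$ locally, satisfies all the field equations of eleven dimensional supergravity.*

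We begin the proof with some preliminary formulae. The spin connection of (14) is

$$\Omega^{pq}=\omega^{pq},\qquad \Omega^p{}_0=\lambda e^p .$$

Apart from the auxiliary contorsion, the gauge field of $J_{0p}$ is thus the rescaled vielbein of section 2.1. Since $\Psi$ is upper,

$$
\mathcal D\Psi=\lambda^{1/2}(D\psi,0)+\tfrac12d\tau\wedge(1-\rho)\Psi-\tfrac12E^p\wedge\Gamma_p(\Gamma_0+\Gamma_*)\Psi=\lambda^{1/2}(D\psi,0).
\tag{15}
$$

Write $\mathbf E_\parallel=E^p\Gamma_p$. Then $\mathbf E^{k+1}=\mathbf E_\parallel^{k+1}+(k+1)\,d\tau\,\Gamma_0\mathbf E_\parallel^k$, and $\Gamma_*\Gamma_0=-\rho$ gives

$$
\Pi_k=\lambda^{k+1}\pi_k,\qquad \Pi_k'=(k+1)\lambda^{k+1}d\tau\wedge\pi_k .
\tag{16}
$$

Up to antisymmetry, the only non-zero components of $T$ and $S$ are

$$
T_{pq|r}=S_{pq|r0}=\lambda^{-1}t_{pq|r},\qquad T_p=-S_{p0}=\lambda^{-1}t_p ,
\tag{17}
$$

so that $\mathcal I=\lambda^{-2}I$. Finally, a $k$-form $x$ with no $d\tau$ component has $\star x=(-1)^k\lambda^{11-2k}d\tau\wedge*x$.

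We now take the field equations in four groups.

**1. The forms.** Varying $H$ and $B$ in (11) gives

$$
dB=M'+3\star\hat H,\qquad dH+\tfrac12B\wedge B+N'=6\star\hat B .
\tag{18}
$$

On (14), after division by $\lambda^3$ and $\lambda^6$, these read

$$
dF+3\,d\tau\wedge(\hat F+*\hat G)=0,\qquad dG+\tfrac12F\wedge F+6\,d\tau\wedge(\hat G-*\hat F)=0 .
$$

Since $**=-1$, they are equivalent to (9). We assume (9) from now on.

**2. The tangential vielbein and gravitino equations.** These follow by varying $e^p$ and $\psi$ in (14) at fixed $F$ and $G$. The variations may depend on $\tau$, but have no $d\tau$ component.

For such fields $\Psi_0=0$, and $\Omega^{p0}$ has no $d\tau$ component. Every term of (12) other than the eleven dimensional kinetic term then contains exactly one off-diagonal matrix, and so vanishes. Formulae (16) and (17) continue to hold. Dropping terms independent of $e$ and $\psi$, we obtain

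$$
L_{12}=(R-110)\star1+\lambda^9d\tau\wedge\Big[-\big(\bar\psi_p\gamma^{pqr}D_q\psi_r+\tfrac1{16}I\big)*1-\tfrac12\mu\wedge\nu+\kappa\,\pi_1\wedge\pi_6+U\Big],
$$

where

$$
U=\tfrac23F\wedge\nu+\tfrac13\hat G\wedge\mu-\tfrac13\hat F\wedge*\hat F-\tfrac16\hat G\wedge*\hat G .
$$

The quartic terms have acquired their eleven dimensional coefficients because $3+6=2+7=9$.

Varying $**=-1$ gives $(\delta*)*=-*(\delta*)$. When $\hat G=*\hat F$ this implies $\hat G\wedge(\delta*)\hat G=\hat F\wedge(\delta*)\hat F$. Using also $*\hat G=-\hat F$, we find

$$
\begin{aligned}
\delta U&=\big(\tfrac13+\tfrac23\big)\hat G\wedge\delta\mu+\big(\tfrac23F+\tfrac13\mu+\tfrac13\hat F\big)\wedge\delta\nu-\big(\tfrac13+\tfrac16\big)\hat F\wedge(\delta*)\hat F\\
&=\hat G\wedge\delta\mu+F\wedge\delta\nu-\tfrac12\hat F\wedge(\delta*)\hat F\\
&=\delta\big(F\wedge\nu-\tfrac12\hat F\wedge*\hat F\big).
\end{aligned}
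\tag{19}
$$

The warped metric has $R_{pq}(E)=\lambda^{-2}R_{pq}(e)+11\eta_{pq}$ and $R_{00}(E)=-11$. The Einstein tensors are therefore related by

$$
\mathcal G_{pq}(E)+55\eta_{pq}=\lambda^{-2}\mathcal G_{pq}(e).
$$

Comparison with (8) shows that the equations in this group are exactly the Einstein and gravitino equations of $L_{11}$. This proves the "only if" part. It remains to show that the other twelve dimensional equations impose nothing further.

**3. The remaining gravitino equations.** The variations of $\Psi$ not yet considered are

$$
\delta\Psi=\lambda^{1/2}(0,\beta)+\lambda^{-1/2}d\tau\,\Gamma_0(\zeta,\xi),
\tag{20}
$$

where $\beta$ is a spinor one-form without $d\tau$, and $\zeta,\xi$ are spinors. Let $\delta'$ be the eleven dimensional variation $\delta'\psi_p=\gamma_p\zeta$. We claim that, up to an exact form,

$$
\delta L_{12}=\tfrac19\lambda^9d\tau\wedge\delta'L_{11}.
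\tag{21}
$$

Every term below scales as $\lambda^9$, so we suppress the powers of $\lambda$.

*(a) The Rarita–Schwinger term.* By (15),

$$
-2\,\delta\bar\Psi_a\Gamma^{abc}\mathcal D_b\Psi_c=2\bar\zeta\gamma^{qr}D_q\psi_r .
$$

Since $\gamma_p\gamma^{pqr}=9\gamma^{qr}$, the variation $\delta'$ of the eleven dimensional term is $18\bar\zeta\gamma^{qr}D_q\psi_r$. This agrees with (21).

*(b) The terms containing $\Pi_k$ and $\Pi_k'$.* In the variation of (11), each $\delta\Pi_k$ multiplies a form proportional to $d\tau$, namely $\star\hat B$, $\star\hat H$ or some $\Pi'_j$. Under (20), $\delta\Pi_k$ is itself proportional to $d\tau$. These contributions therefore vanish.

Each $\delta\Pi_k'$ multiplies a form without $d\tau$, so only its $d\tau$ part matters. The spinors $\beta$ and $\xi$ drop out of that part, because a block diagonal matrix pairs them with an upper spinor. What remains is

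$$
2\bar\Psi\wedge\Gamma_*\mathbf E_\parallel^{k+1}\wedge d\tau\,\Gamma_0(\zeta,0)=2\,d\tau\wedge\bar\psi\wedge\mathbf e^{k+1}\zeta=d\tau\wedge\delta'\pi_k .
$$

The total contribution is

$$
\tfrac19d\tau\wedge\Big[F\wedge\delta'\nu+\hat G\wedge\delta'\mu+\delta'\big(-\tfrac12\mu\wedge\nu+\kappa\,\pi_1\wedge\pi_6\big)\Big].
$$

By (19), this also agrees with (21).

*(c) The term $\mathcal I$.* The reflection $\Psi_p\to\rho\Psi_p$, $\Psi_0\to-\rho\Psi_0$ preserves (10). It fixes the background and $\zeta$, and reverses $\beta$ and $\xi$. Hence only $\zeta$ contributes at first order. Define

$$
v_p=\bar\psi_p\zeta,\qquad s_{p|qr}=\bar\psi_p\gamma_{qr}\zeta,\qquad s_r=s_{q|}{}^q{}_r ,
$$

$$
Y_1=t^{pq|r}s_{p|rq},\qquad Y_2=t^{pq|r}s_{r|pq},\qquad Y_3=t^ps_p,\qquad Y_4=t^pv_p .
$$

In eleven dimensions we have

$$
\delta't_{pq|r}=s_{p|rq}-s_{q|rp}+\eta_{qr}v_p-\eta_{pr}v_q,\qquad \delta't_p=10v_p-s_p .
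$$

The three terms of (7) then give

$$
\begin{aligned}
\delta'I&=(4Y_1+4Y_4)+2(-2Y_1+2Y_2+2Y_4)-4(20Y_4-2Y_3)\\
&=4Y_2+8Y_3-72Y_4 .
\end{aligned}
$$

In twelve dimensions the components which vary are

$$
\delta T_{p0|}{}^0=v_p,\qquad \delta T_p=v_p,\qquad \delta S_{p0|qr}=-s_{p|qr},\qquad \delta S_{0r}=-s_r .
$$

By (17), the first two terms of (10) are stationary. The others give

$$
\delta(T_aT^a)=2Y_4,
$$

$$
\delta(S_{ab|cd}S^{cd|ab})=4S_{pq|r0}\,\delta S^{r0|pq}=4Y_2,\qquad
\delta(S_{ac}S^{ca})=2S_{p0}\,\delta S^{0p}=-2Y_3 .
$$

Consequently

$$
\delta\mathcal I=-8Y_4+\tfrac19(4Y_2+8Y_3)=\tfrac19\delta'I .
$$

This is the purpose of the $S^2$ terms in (10): they vanish on (14), but supply the part of the variation which the $T^2$ terms lack.

We have now proved (21). The equations for $\beta$ and $\xi$ hold identically, and the equation for $\zeta$ is the gamma trace of the full eleven dimensional gravitino equation.

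**4. The remaining Einstein equations.** Let $\mathcal E_{ab}$ be the frame components of the Euler–Lagrange expression for $E^a$. Suppose that the eleven dimensional equations hold. By the previous steps, $\mathcal E_{pq}=0$ and all the equations of $\Psi$, $B$ and $H$ are satisfied.

Local Lorentz invariance then makes $\mathcal E_{ab}$ symmetric, and diffeomorphism invariance gives $\nabla^a\mathcal E_{ab}=0$. In the warped metric, with $\mathcal E_{pq}=0$, the component $b=p$ of this identity is

$$
\partial_\tau\big(\lambda^{12}\mathcal E_{0p}\big)=0 .
$$

On the other hand, the frame components of $B$ and $H$ scale as $\lambda^{-1}$, and those of $\Psi$ as $\lambda^{-1/2}$. Those of $\nabla\Psi$ contain only the powers $\lambda^{-1/2}$ and $\lambda^{-3/2}$, and those of the Riemann tensor only $\lambda^0$ and $\lambda^{-2}$. Inspection of (11) shows that each $\mathcal E_{ab}$ is a polynomial of degree at most two in $\lambda^{-1}$. It follows that $\mathcal E_{0p}=0$.

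The component $b=0$ now reads $\partial_\tau(\lambda^{11}\mathcal E_{00})=0$, and the same argument gives $\mathcal E_{00}=0$. This completes the proof.

### 5.1 The bosonic sector

For $\Psi=0$ the result can be checked directly. Eliminating $H=-\frac13\star dB$ from (18) leaves the single equation

$$
d\star dB+18\star B=\tfrac32B\wedge B .
$$

For $B=\lambda^3F$ with $F$ closed, this is $d*F+\frac12F\wedge F=0$. The Einstein equation is

$$
\mathcal G_{ab}+55\eta_{ab}=\tfrac13\Big(\langle i_aB,i_bB\rangle-\tfrac12\eta_{ab}|B|^2\Big)+\tfrac16\Big(\langle i_aH,i_bH\rangle-\tfrac12\eta_{ab}|H|^2\Big).
$$

In eleven dimensions $F$ and $*F$ have the same stress tensor. The tangential components therefore give

$$
\mathcal G_{pq}(e)=\tfrac12\Big(\langle i_pF,i_qF\rangle-\tfrac12\eta_{pq}|F|^2\Big),
$$

whose trace is $R(e)=\frac16|F|^2$. The $00$ component gives $\frac12R(e)=(\frac16-\frac1{12})|F|^2$, which is the same condition. This agreement requires the two forms to share the stress tensor in the ratio $2:1$. The same ratio occurs, for a different pair of fields, in the circle reduction of [5].

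Every solution of eleven dimensional supergravity can now be lifted. The membrane acquires a worldvolume of signature (2,2) and the Kaluza–Klein monopole one of signature (6,2). These are the signatures anticipated in [2] from the rigid algebra. The fivebrane acquires signature (5,2). Minkowski space lifts to a patch of the (10,2) space of constant curvature, with isometry algebra $so(11,2)$. As in [9], lifts of curved solutions are in general singular as $\lambda\to0$.

### 5.2 Degrees of freedom

Within the sector (14) the dependence on the second time is fixed. The initial value problem is that of eleven dimensional supergravity, with data on a ten dimensional spacelike surface. Modulo the gauge symmetries of the reduced equations there are the usual $128+128$ degrees of freedom. The ultra-hyperbolic difficulty raised in [2] therefore does not arise in this sector. The full theory has further modes, and we make no claim about their stability or unitarity.

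## 6 Conclusion

The action (13) is covariant in signature (10,2), linear in the F-algebra curvatures and invariant off shell under the local F-algebra. When the contraction parameter is identified with the second time, its field equations reduce exactly to those of eleven dimensional supergravity. The scalar Einstein-type relation of [2] is thereby replaced by the complete set of bosonic and fermionic equations. The six-form gauge field of the F-algebra supplies the dual seven-form field strength.

The result has two limitations. It is a consistent truncation, so the twelve dimensional theory has other solutions as well. Also, the F-algebra is realised with a compensator, and the eleven dimensional local supersymmetry is not identified with one of the transformations (2). We have obtained it only as a symmetry of the reduced equations.

Breaking of the F-algebra supersymmetry is unavoidable in any Lorentz invariant bosonic vacuum with non-zero F-algebra curvature. An unbroken supersymmetry must lie in the common kernel of the curvature components. That kernel is a proper invariant subspace of the irreducible module $S_+$, and so is zero. Whether some enlargement of (11) makes the eleven dimensional supersymmetry part of a twelve dimensional gauge symmetry remains open.
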